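\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mc}{\mathfrak{mc}}
\newcommand{\mcoo}{\mathfrak{mc}^\infty}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Coop}{\mathscr{C}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\SLoo}{s\mathscr{L}_\infty}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\antishriek}{\text{\raisebox{\depth}{\textexclamdown}}}
\DeclareMathOperator{\id}{id}

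\title{Gauge fixing and Maurer--Cartan spaces\\[1ex]
\large A short proof of the representation theorem for the deformation $\infty$-groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\subsection{Preamble}

The Maurer--Cartan space $\MC_\bullet(\g)$ of a complete homotopy Lie algebra $\g$ has as $n$-simplices the $\g$-valued polynomial forms on the $n$-simplex that solve the Maurer--Cartan equation \cite{Hin97}. The central result of Robert-Nicoud's thesis \cite[Ch.~10]{RN18} represents this functor, up to homotopy, by an explicit cosimplicial algebra:
\[
\MC_\bullet(\g)\ \simeq\ \MC(\g\otimes C_\bullet)\ \cong\ \hom_{\SLoo\text{-}\mathsf{alg}}(\mcoo_\bullet,\g)\ .
\]
Here $C_n$ is the cellular cochain complex of the $n$-simplex. We give a short proof of this result, stated precisely as Theorem~\ref{thm:main}, with no additional hypothesis. Each half rests on one observation.
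\begin{enumerate}
	\item A Maurer--Cartan form $x$ is moved into the kernel of Dupont's homotopy $h$ by exactly one gauge $\lambda(x)$ in the image of $h$. Multiplying $\lambda(x)$ by the coordinate function of the interval produces a simplicial homotopy. This gives the homotopy equivalence by a formula.
	\item The $\infty$-morphism from cochains to forms, which homotopy transfer produces together with $\mcoo_n$, is itself a Maurer--Cartan form with values in $\mcoo_n$. The universal property of $\mcoo_n$ follows formally.
\end{enumerate}

\subsection{Relations to the literature}

The proof of the homotopy equivalence in \cite{RN18} and \cite{RN19} follows the method of Dolgushev--Rogers \cite{DR15}. It treats abelian algebras with Moore complexes, changes basepoints by twisting, and uses the theorem that surjections induce Kan fibrations. It then climbs the filtration with long exact sequences, with a separate argument for $\pi_1$, and passes to the limit in a model category of towers. A variant recorded in \cite{RN18} relies on Berglund's computation of the homotopy groups \cite{Ber15}.

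\medskip

A second route goes through Getzler's simplicial subset $\gamma_\bullet(\g)\subseteq\MC_\bullet(\g)$. For nilpotent $\g$, Getzler shows by a comparison of fibrations that this inclusion is a homotopy equivalence \cite[Sect.~5]{Get09}. The formal Kuranishi theorem of Getzler and Bandiera \cite{Ban17}, \cite{Get18} identifies $\gamma_\bullet(\g)$ with $\MC(\g\otimes C_\bullet)$, and \cite{Get24} constructs a natural retraction onto it that also covers curved algebras. The argument given below uses no fibrations, homotopy groups or towers, and it does not need the spaces to be Kan complexes. It also gives a little more than \cite{RN18}, since the homotopy itself is natural in $\g$.

\medskip

The isomorphism is obtained in \cite{RN18} and \cite{RNV20} from the compatibility of homotopy transfer with tensor products, which is proved by comparing sums over trees. For Lie algebras, the theorem was found independently by Buijs--F\'elix--Murillo--Tanr\'e \cite{BFMT17}, also through a computation with trees. No such comparison is needed here.

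\medskip

Several ideas that we use are due to others. Cutting a slice for the gauge action by the condition $hx=0$ goes back to Kuranishi \cite{Kur62}, and doing so with Dupont's homotopy to Getzler \cite{Get09}. The closest precedent for our first step is the work of \v{S}evera--\v{S}ira\v{n} \cite[Sect.~3 and~8]{SS15} on smooth forms with values in a dg manifold. They build homotopies by integrating the gauge equation, and they construct a local simplicial deformation retraction onto the gauge-fixed forms. Multiplying by the coordinate of the interval is the classical way to contract the simplicial vector space of forms of a given degree. The second step is in the spirit of Chen's formal connections \cite{Che77}, see also \cite{HS02}. Lemmas~\ref{lemma:fixed point}, \ref{lemma:gamma} and~\ref{lemma:gauge} are known, and we prove them to keep the text self-contained. Our contribution is the way these ingredients are combined, in Proposition~\ref{prop:gauge fixing}, formula~\eqref{eq:homotopy}, and Section~\ref{sect:representing}.

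\subsection{Structure of this work}

Section~\ref{sect:prerequisites} recalls the objects that appear in the theorem and states it. Section~\ref{sect:gauge fixing} proves the homotopy equivalence, and Section~\ref{sect:representing} proves the isomorphism. We quote only Dupont's contraction, the homotopy transfer theorem, and the basic bar-cobar formalism, all of which are already needed to formulate the statement.

\subsection{Notations and conventions}

The ground field $\K$ has characteristic $0$. Complexes are unbounded, differentials have degree $1$, and signs follow the Koszul rule. A filtered space $V$ is \emph{proper complete} if $V=\F_1V\supseteq\F_2V\supseteq\cdots$ and $V\cong\lim_kV/\F_kV$. Morphisms of proper complete algebras are strict and preserve the filtrations. Naturality refers to these morphisms.

\section{Prerequisites}\label{sect:prerequisites}

We collect the definitions that enter the main theorem, together with the precise form of the results that we quote.

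\subsection{Fixed-point equations}

A map $\Phi$ from a proper complete vector space to itself is \emph{contracting} if $v\equiv w\bmod\F_k$ implies $\Phi(v)\equiv\Phi(w)\bmod\F_{k+1}$, for all $k\ge1$.

\begin{lemma}\label{lemma:fixed point}
	A contracting map has exactly one fixed point.
\end{lemma}

\begin{proof}
	By induction, $\Phi^{k+1}(0)\equiv\Phi^k(0)\bmod\F_{k+1}$, so these iterates converge to a fixed point. Two fixed points agree modulo every $\F_k$, again by induction.
\end{proof}

\subsection{Shifted homotopy Lie algebras}

A \emph{proper complete $\SLoo$-algebra} is a proper complete complex $(L,d)$ with graded symmetric brackets $\ell_k$ of degree $1$, for $k\ge2$, such that $\ell_k(\F_{n_1},\ldots,\F_{n_k})\subseteq\F_{n_1+\cdots+n_k}$ and
\begin{equation}\label{eq:relations}
	\sum_{\emptyset\neq S\subseteq\{1,\ldots,k\}}\pm\,\ell_{k-|S|+1}\big(\ell_{|S|}(x_S),x_{S^c}\big)=0\ ,\qquad\text{where }\ell_1\coloneqq d\ .
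\end{equation}
It is a \emph{shifted Lie algebra} if $\ell_k=0$ for $k\ge3$. We reserve the word ``bracket'' for $k\ge2$. Since $L=\F_1L$, changing the inputs of a bracket by elements of $\F_k$ changes its value by an element of $\F_{k+1}$.

\medskip

For $x\in L^0$ and $v\in L$, write $x^k$ for $k$ copies of $x$ and set
\[
N(x)\coloneqq\sum_{k\ge2}\frac{1}{k!}\ell_k(x^k)\ ,\qquad N_x(v)\coloneqq\sum_{k\ge1}\frac{1}{k!}\ell_{k+1}(x^k,v)\ ,\qquad R(x)\coloneqq dx+N(x)\ .
\]
The set of Maurer--Cartan elements is $\MC(L)\coloneqq\{x\in L^0\mid R(x)=0\}$. Evaluating \eqref{eq:relations} on $(x^k,v)$, dividing by $k!$ and summing over $k$ gives
\begin{equation}\label{eq:square}
	(d+N_x)^2(v)=-\sum_{k\ge0}\frac{1}{k!}\ell_{k+2}\big(R(x),x^k,v\big)\ .
\end{equation}

\subsection{Maurer--Cartan spaces and Dupont's contraction}

Let $\Omega_n\coloneqq\K[t_0,\ldots,t_n,dt_0,\ldots,dt_n]/(\sum t_j-1,\sum dt_j)$. An order preserving map $\theta:[m]\to[n]$ acts by $\theta^*t_j=\sum_{\theta(a)=j}t_a$. If $\g$ is a proper complete $\SLoo$-algebra, then so is
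\[
\g\hot\Omega_n\coloneqq\lim_k\,(\g/\F_k\g)\otimes\Omega_n\ ,
\]
and the maps $\theta^*$ are morphisms. The \emph{Maurer--Cartan space} of $\g$ is $\MC_\bullet(\g)\coloneqq\MC(\g\hot\Omega_\bullet)$.

\medskip

Let $C_n$ be the normalized cochain complex of $\Delta[n]$, which is finite dimensional. Dupont's contraction \cite{Dup76}, \cite[Sect.~3]{Get09} consists of simplicial chain maps $i:C_\bullet\to\Omega_\bullet$ and $p:\Omega_\bullet\to C_\bullet$, and a simplicial linear map $h:\Omega_\bullet\to\Omega_\bullet$ of degree $-1$, such that
\begin{equation}\label{eq:Dupont}
	pi=1\ ,\qquad 1-ip=dh+hd\ ,\qquad hi=0\ ,\qquad ph=0\ ,\qquad h^2=0\ .
\end{equation}
In particular, $hdh=h$. We use the same letters for the induced maps on $\g\hot\Omega_\bullet$ and $\g\otimes C_\bullet$, which preserve the filtrations and satisfy the same identities. \emph{Getzler's functor} is
\[
\gamma_\bullet(\g)\coloneqq\{x\in\MC_\bullet(\g)\mid hx=0\}\ .
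\]

\subsection{The homotopy transfer theorem}

The homotopy transfer theorem \cite[Sect.~10.3]{LV12}, \cite{Ber14}, \cite[Thm.~5]{DSV16} makes $\g\otimes C_n$ into a proper complete $\SLoo$-algebra, and it extends $i$ and $p$ to $\infty$-morphisms with $p_\infty i_\infty=\id$. All of these are given by universal formulas in $i,p,h$ and the brackets. They therefore induce simplicial maps
\[
I_\bullet:\MC(\g\otimes C_\bullet)\longrightarrow\MC_\bullet(\g)\qquad\text{and}\qquad P_\bullet:\MC_\bullet(\g)\longrightarrow\MC(\g\otimes C_\bullet)
\]
which are natural in $\g$ and satisfy $P_\bullet I_\bullet=\id$. We need nothing else about $P_\bullet$.

\medskip

The map $I_\bullet$ is the restriction of the series $I(y)\coloneqq\sum_{k\ge1}\frac{1}{k!}i_k(y^k)$, defined for all $y\in(\g\otimes C_n)^0$, where the $i_k$ are the components of $i_\infty$. Let $N^C$ and $R^C$ denote the maps $N$ and $R$ of the algebra $\g\otimes C_n$. In terms of these series, the recursion that defines $i_\infty$ and the transferred brackets reads
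\begin{equation}\label{eq:transfer}
	I(y)=iy-hN(I(y))\ ,\qquad N^C(y)=pN(I(y))\ ,
\end{equation}
see \cite[Thm.~2]{Get18}. By Lemma~\ref{lemma:fixed point}, the first equation characterizes $I(y)$.

\subsection{The cosimplicial algebras}\label{subsect:mc}

Let $\Coop$ be either the cooperad $\mathrm{B}\com$ or the Koszul dual cooperad $\com^{\antishriek}$, and let $\alpha:\Coop\to\com$ be the canonical twisting morphism. The dual operad $\Coop^\vee$ encodes $\SLoo$-algebras in the first case and shifted Lie algebras in the second. The bracket $\ell_k$ is the linear form $\alpha:\Coop(k)\to\com(k)=\K$.

\medskip

Through $\alpha$, the commutative algebra $\Omega_n$ is an algebra over the cobar construction of $\Coop$. For such algebras, the homotopy transfer theorem \cite[Thm.~1.5]{Ber14} provides the following data.
\begin{enumerate}
	\item A transferred structure on $C_n$, that is, a differential on the cofree conilpotent $\Coop$-coalgebra
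	\[
	B_n\coloneqq\bigoplus_{k\ge1}\Coop(k)\otimes_{\Sy_k}C_n^{\otimes k}\ .
	\]
	\item An $\infty$-morphism $C_n\rightsquigarrow\Omega_n$. Its components form a map $\varphi:B_n\to\Omega_n$ of degree $0$, which equals $i$ on the summand $k=1$ and takes values in the image of $h$ on the other summands.
\end{enumerate}
Let $\delta_k:B_n\to(B_n^{\otimes k})_{\Sy_k}$ be the $k$-ary decomposition map of $B_n$ followed by $\alpha$, and let $\mu_k$ be the $k$-fold product of $\Omega_n$. The condition that $\varphi$ defines an $\infty$-morphism is the twisting morphism equation \cite[Sect.~11.1--11.3]{LV12}, namely
\begin{equation}\label{eq:twisting}
	d\varphi-\varphi d+\sum_{k\ge2}\mu_k\,\varphi^{\otimes k}\,\delta_k=0\ .
\end{equation}

The representing algebra of \cite{RN18} is the complete cobar construction $\m_n\coloneqq\widehat{\Omega}_\pi(C_n^\vee)$ of the coalgebra dual to $C_n$. Its structure maps are the transposes of those of the bar construction $B_n$. In other words,
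\[
\m_n=B_n^\vee=\prod_{k\ge1}\Coop^\vee(k)\otimes_{\Sy_k}(C_n^\vee)^{\otimes k}\ ,
\]
filtered by $k$, with the dual differential and with the brackets
\begin{equation}\label{eq:dual brackets}
	\ell_k(f_1,\ldots,f_k)=\sum_{\sigma\in\Sy_k}\pm\,(f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(k)})\,\delta_k\ .
\end{equation}
Once the differential is forgotten, $\m_n$ is the free proper complete $\Coop^\vee$-algebra on $C_n^\vee$. A map $\theta:[m]\to[n]$ acts on the generators by the transpose of $\theta^*:C_n\to C_m$. The resulting cosimplicial algebra is denoted by $\mcoo_\bullet$ for $\Coop=\mathrm{B}\com$, and by $\mc_\bullet$ for $\Coop=\com^{\antishriek}$.

\subsection{Statement of the main theorem}

The following statement contains Theorems 10.1.1, 10.3.2 and 10.4.2 of \cite{RN18}.

\begin{theorem}\label{thm:main}
	Let $\g$ be a proper complete $\SLoo$-algebra.
	\begin{enumerate}
		\item\label{pt:equivalence} The maps $I_\bullet$ and $P_\bullet$ are mutually inverse homotopy equivalences. More precisely, $P_\bullet I_\bullet=\id$, and there is a simplicial homotopy from $I_\bullet P_\bullet$ to the identity of $\MC_\bullet(\g)$ which is constant on the image of $I_\bullet$.
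		\item\label{pt:isomorphism} There is an isomorphism of simplicial sets
		\[
		\hom_{\SLoo\text{-}\mathsf{alg}}(\mcoo_\bullet,\g)\cong\MC(\g\otimes C_\bullet)\ .
		\]
		If $\g$ is a shifted Lie algebra, then also $\hom_{\mathsf{dgLie}}(\mc_\bullet,\g)\cong\MC(\g\otimes C_\bullet)$.
	\end{enumerate}
	The maps, the homotopy and the isomorphisms are natural in $\g$.
\end{theorem}

\section{Gauge fixing in the space of Maurer--Cartan elements}\label{sect:gauge fixing}

This section proves the first part of the theorem. We identify the image of $I_\bullet$, show that a canonical gauge moves every simplex into it, and write down the homotopy.

\subsection{Comparison with Getzler's functor}

\begin{lemma}[\cite{Ban17}, \cite{Get18}]\label{lemma:gamma}
	The map $I_\bullet$ is an isomorphism from $\MC(\g\otimes C_\bullet)$ onto $\gamma_\bullet(\g)$, with inverse $p$.
\end{lemma}

\begin{proof}
	Equations \eqref{eq:Dupont} and \eqref{eq:transfer} give $hI(y)=0$ and $pI(y)=y$. Conversely, if $x\in\gamma_n(\g)$, then
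	\[
	x=ipx+dhx+hdx=ipx-hN(x)\ .
	\]
	Hence $x=I(px)$, and $R^C(px)=dpx+pN(x)=pR(x)=0$.
\end{proof}

\subsection{Gauges}

We write $\lambda\cdot x$ for the result of flowing $x$ along a gauge $\lambda$ for unit time. No group structure on the gauges is needed, only the following properties.

\begin{lemma}\label{lemma:gauge}
	For every proper complete $\SLoo$-algebra $L$ there is a map
	\[
	L^{-1}\times\MC(L)\longrightarrow\MC(L)\ ,\qquad(\lambda,x)\longmapsto\lambda\cdot x\ ,
	\]
	natural in $L$, with the following properties.
	\begin{enumerate}
		\item\label{pt:inverse} We have $0\cdot x=x$ and $(-\lambda)\cdot(\lambda\cdot x)=x$.
		\item\label{pt:estimate} If $\lambda\equiv\lambda'\bmod\F_k$, then $\lambda\cdot x-d\lambda\equiv\lambda'\cdot x-d\lambda'\bmod\F_{k+1}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We work in the proper complete algebra $\lim_k(L/\F_kL)[t]$. Its elements can be differentiated, integrated and evaluated like polynomials. Since $\lambda\in\F_1L$, Lemma~\ref{lemma:fixed point} shows that
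	\begin{equation}\label{eq:flow}
		x(t)=x+t\,d\lambda+\int_0^tN_{x(s)}(\lambda)\,ds
	\end{equation}
	has a unique solution $x(t)$ of degree $0$. Set $\lambda\cdot x\coloneqq x(1)$.

	To see that this is a Maurer--Cartan element, let $\rho(t)\coloneqq R(x(t))$. Then $\rho(0)=0$, and \eqref{eq:square} gives
	\[
	\dot\rho(t)=(d+N_{x(t)})(\dot x(t))=(d+N_{x(t)})^2(\lambda)=-\sum_{k\ge0}\frac{1}{k!}\ell_{k+2}\big(\rho(t),x(t)^k,\lambda\big)\ .
	\]
	Thus $\rho\in\F_j$ implies $\rho\in\F_{j+1}$, and so $\rho=0$.

	Naturality follows from the uniqueness of the solution of \eqref{eq:flow}. So does (\ref{pt:inverse}), because $x(t)$ is constant when $\lambda=0$, and $x(1-t)$ is the solution for $-\lambda$ with initial value $x(1)$. For (\ref{pt:estimate}), naturality applied to $L\to L/\F_kL$ shows that the solutions for $\lambda$ and $\lambda'$ agree modulo $\F_k$. The two integrands in \eqref{eq:flow} therefore agree modulo $\F_{k+1}$.
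\end{proof}

\subsection{The canonical gauge of a simplex}

We apply Lemma~\ref{lemma:gauge} to $L=\g\hot\Omega_n$.

\begin{proposition}\label{prop:gauge fixing}
	For every $x\in\MC_n(\g)$ there is exactly one $\lambda(x)\in(\g\hot\Omega_n)^{-1}$ such that
	\[
	\lambda(x)\in\operatorname{im}h\qquad\text{and}\qquad\lambda(x)\cdot x\in\gamma_n(\g)\ .
	\]
	The assignment $x\mapsto\lambda(x)$ is simplicial and natural in $\g$, and it vanishes on $\gamma_\bullet(\g)$.
\end{proposition}

\begin{proof}
	Since $hdh=h$, every $\lambda\in\operatorname{im}h$ satisfies $hd\lambda=\lambda$. The two conditions $\lambda\in\operatorname{im}h$ and $h(\lambda\cdot x)=0$ are therefore equivalent to the single equation
	\[
	\lambda=h(d\lambda-\lambda\cdot x)\ .
	\]
	By Lemma~\ref{lemma:gauge}(\ref{pt:estimate}), the right-hand side is a contracting function of $\lambda$, so there is exactly one solution. The simplicial operators and the morphisms $\g\to\g'$ commute with $h$, with $d$ and with gauges, so they send solutions to solutions. If $hx=0$, then $\lambda=0$ is the solution.
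\end{proof}

\begin{example}
	Let $\g$ be an ordinary nilpotent Lie algebra, placed in degree $-1$. A $1$-simplex $x$ is a connection on the interval, and $\lambda(x)$ is the gauge that vanishes at both endpoints and makes this connection constant.
\end{example}

\subsection{The homotopy}

An $n$-simplex of $\Delta[1]$ is an order preserving map $\sigma:[n]\to[1]$. We associate to it the function $u_\sigma\coloneqq\sigma^*t_1\in\Omega_n^0$. Then $\theta^*u_\sigma=u_{\sigma\theta}$, and the two constant maps give $u_\sigma=0$ and $u_\sigma=1$.

\begin{proposition}\label{prop:homotopy}
	Let $\Pi:\MC_\bullet(\g)\to\MC_\bullet(\g)$ be a simplicial map that fixes $\gamma_\bullet(\g)$ pointwise. Then
	\begin{equation}\label{eq:homotopy}
		H(x,\sigma)\coloneqq\big(-u_\sigma\lambda(x)\big)\cdot\Pi\Big(\big(u_\sigma\lambda(x)\big)\cdot x\Big)
	\end{equation}
	defines a homotopy $H:\MC_\bullet(\g)\times\Delta[1]\to\MC_\bullet(\g)$ from $\Pi$ to the identity, which is constant on $\gamma_\bullet(\g)$.
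\end{proposition}

\begin{proof}
	We have $\theta^*(u_\sigma\lambda(x))=u_{\sigma\theta}\lambda(\theta^*x)$, and $\theta^*$ commutes with $\Pi$ and with gauges. Hence $H$ is simplicial. If $u_\sigma=0$, then $H(x,\sigma)=\Pi(x)$. If $u_\sigma=1$, we use that $\Pi$ fixes $\lambda(x)\cdot x\in\gamma_n(\g)$ to obtain
	\[
	H(x,\sigma)=(-\lambda(x))\cdot(\lambda(x)\cdot x)=x\ .
	\]
	If $x\in\gamma_n(\g)$, then $\lambda(x)=0$, so $H(x,\sigma)=\Pi(x)=x$ for every $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{pt:equivalence})]
	Since $P_\bullet I_\bullet=\id$, the map $\Pi\coloneqq I_\bullet P_\bullet$ fixes the image of $I_\bullet$, which is $\gamma_\bullet(\g)$ by Lemma~\ref{lemma:gamma}. Proposition~\ref{prop:homotopy} provides the homotopy. It is natural in $\g$ because every ingredient of \eqref{eq:homotopy} is.
\end{proof}

\begin{remark}
	One may also take $\Pi(x)\coloneqq\lambda(x)\cdot x$. This exhibits $\gamma_\bullet(\g)$ as a natural strong deformation retract of $\MC_\bullet(\g)$, and so proves Getzler's comparison theorem, with no use of homotopy transfer.
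\end{remark}

\section{Representing \texorpdfstring{$\MC(\g\otimes C_\bullet)$}{MC(g x C.)}}\label{sect:representing}

This section proves the second part of the theorem. We treat $\mcoo_\bullet$ and $\mc_\bullet$ together and write $\m_\bullet$ for either, as in Section~\ref{subsect:mc}. In the second case, $\g$ is a shifted Lie algebra.

\subsection{The universal simplex}

Let $\tau_n\in C_n^\vee\otimes C_n\subseteq\m_n\otimes C_n$ be the element corresponding to the identity of $C_n$.

\begin{lemma}\label{lemma:universal}
	We have $\tau_n\in\MC(\m_n\otimes C_n)$.
\end{lemma}

\begin{proof}
	The quotient $\m_n/\F_k\m_n$ is dual to the finite dimensional subcomplex of $B_n$ formed by its first $k-1$ summands. Passing to the limit gives an isomorphism of complexes
	\[
	\m_n\hot\Omega_n\cong\hom(B_n,\Omega_n)\ ,
	\]
	under which $h$ and $p$ act by postcomposition. We can thus view the map $\varphi$ of Section~\ref{subsect:mc} as an element of degree $0$ of $\m_n\hot\Omega_n$.

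	By \eqref{eq:dual brackets}, we have $\frac{1}{k!}\ell_k(\varphi,\ldots,\varphi)=\mu_k\varphi^{\otimes k}\delta_k$. Equation \eqref{eq:twisting} therefore says that $R(\varphi)=0$. The first component of $\varphi$ is $i$ and the others land in the image of $h$, so \eqref{eq:Dupont} gives $h\varphi=0$ and $p\varphi=\tau_n$. Hence $\varphi\in\gamma_n(\m_n)$, and $\tau_n=p\varphi$ is a Maurer--Cartan element by Lemma~\ref{lemma:gamma}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{pt:isomorphism})]
	Consider the filtered linear maps $f:\m_n\to\g$ of degree $0$ that preserve the brackets, but not necessarily the differential. We also write $f$ for $f\otimes1$. Since $\m_n$ is free on $C_n^\vee$, the assignment
	\[
	f\longmapsto f(\tau_n)
	\]
	is a bijection from the set of these maps to $(\g\otimes C_n)^0$. We claim that $f$ is a chain map if, and only if, $f(\tau_n)$ is a Maurer--Cartan element.

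	The equations \eqref{eq:transfer} involve $i,p,h$ and the brackets, but no differential. Hence $f$ commutes with $I$, by uniqueness of fixed points, and then with $N^C$. Lemma~\ref{lemma:universal} says that $N^C(\tau_n)=-d\tau_n$, so
	\[
	R^C(f(\tau_n))=d(f(\tau_n))+f(N^C(\tau_n))=d(f(\tau_n))-f(d\tau_n)=\big((df-fd)\otimes1\big)(\tau_n)\ .
	\]
	In the last step, the terms coming from the differential of $C_n$ cancel. Thus $f(\tau_n)$ is a Maurer--Cartan element exactly when $df=fd$ on the generators $C_n^\vee$.

	The graded subspace of $\m_n$ on which $df=fd$ is closed, since both maps are filtered. It is stable under the brackets, because \eqref{eq:relations} expresses $d\ell_k(x_1,\ldots,x_k)$ through iterated brackets of the $x_j$ and the $dx_j$. If it contains the generators, it is therefore all of $\m_n$. This proves the claim.

	The resulting bijection $\hom(\m_n,\g)\cong\MC(\g\otimes C_n)$ is natural in $\g$ by construction. It is simplicial because $(\theta_*\otimes1)(\tau_m)=(1\otimes\theta^*)(\tau_n)$ for every $\theta:[m]\to[n]$, which restates that $\theta_*$ is the transpose of $\theta^*$ on the generators.
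\end{proof}

\begin{remark}
	Although the proof does not require it, Lemma~\ref{lemma:universal} can also serve as a definition of the differential of $\m_n$, in the manner of Chen \cite{Che77}. The equation $d\tau_n=-N^C(\tau_n)$, with $N^C$ given by \eqref{eq:transfer}, prescribes $d$ on the generators. The relations \eqref{eq:relations} with $k\ge2$ extend it to $\m_n$, and they imply $dN(x)=-N_x(R(x))$. Applying $d$ to the equation that defines $x\coloneqq I(\tau_n)$ gives
	\[
	R(x)=iR^C(\tau_n)+hdN(x)=-hN_x(R(x))\ .
	\]
	So $R(x)=0$ by Lemma~\ref{lemma:fixed point}, and then $d^2\tau_n=pd^2x=-pdN(x)=0$. The derivation $d^2$ thus vanishes on the generators, hence everywhere. In this way the representing algebra is obtained from Dupont's contraction and Lemma~\ref{lemma:fixed point} alone.
\end{remark}

\begin{thebibliography}{BFMT17}

\bibitem[Ban17]{Ban17}
R.~Bandiera.
\newblock Descent of Deligne--Getzler $\infty$-groupoids.
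\newblock 2017. arXiv:1705.02880.

\bibitem[Ber14]{Ber14}
A.~Berglund.
\newblock Homological perturbation theory for algebras over operads.
\newblock {\em Algebraic \& Geometric Topology}, 14(5):2511--2548, 2014.

\bibitem[Ber15]{Ber15}
A.~Berglund.
\newblock Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras.
\newblock {\em Homology, Homotopy and Applications}, 17(2):343--369, 2015.

\bibitem[BFMT17]{BFMT17}
U.~Buijs, Y.~F\'elix, A.~Murillo, and D.~Tanr\'e.
\newblock The infinity Quillen functor, Maurer--Cartan elements and DGL realizations.
\newblock 2017. arXiv:1702.04397.

\bibitem[Che77]{Che77}
K.-T. Chen.
\newblock Iterated path integrals.
\newblock {\em Bulletin of the AMS}, 83(5):831--879, 1977.

\bibitem[DR15]{DR15}
V.~A. Dolgushev and C.~L. Rogers.
\newblock A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras.
\newblock {\em Journal of Algebra}, 430:260--302, 2015.

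\bibitem[DSV16]{DSV16}
V.~Dotsenko, S.~Shadrin, and B.~Vallette.
\newblock Pre-Lie deformation theory.
\newblock {\em Moscow Mathematical Journal}, 16(3):505--543, 2016.

\bibitem[Dup76]{Dup76}
J.~L. Dupont.
\newblock Simplicial de Rham cohomology and characteristic classes of flat bundles.
\newblock {\em Topology}, 15:233--245, 1976.

\bibitem[Get09]{Get09}
E.~Getzler.
\newblock Lie theory for nilpotent $L_\infty$-algebras.
\newblock {\em Annals of Mathematics}, 170(1):271--301, 2009.

\bibitem[Get18]{Get18}
E.~Getzler.
\newblock Maurer--Cartan elements and homotopical perturbation theory.
\newblock 2018. arXiv:1802.06736.

\bibitem[Get24]{Get24}
E.~Getzler.
\newblock Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods.
\newblock 2024. arXiv:2408.11157.

\bibitem[Hin97]{Hin97}
V.~Hinich.
\newblock Descent of Deligne groupoids.
\newblock {\em International Mathematics Research Notices}, 1997(5):223--239, 1997.

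\bibitem[HS02]{HS02}
J.~Huebschmann and J.~Stasheff.
\newblock Formal solution of the master equation via HPT and deformation theory.
\newblock {\em Forum Mathematicum}, 14:847--868, 2002.

\bibitem[Kur62]{Kur62}
M.~Kuranishi.
\newblock On the locally complete families of complex analytic structures.
\newblock {\em Annals of Mathematics}, 75(3):536--577, 1962.

\bibitem[LV12]{LV12}
J.-L. Loday and B.~Vallette.
\newblock {\em Algebraic Operads}, volume 346 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer, 2012.

\bibitem[RN18]{RN18}
D.~Robert-Nicoud.
\newblock {\em Operads and Maurer--Cartan spaces}.
\newblock PhD thesis, Universit\'e Paris 13, 2018. arXiv:1807.02129.

\bibitem[RN19]{RN19}
D.~Robert-Nicoud.
\newblock Representing the deformation $\infty$-groupoid.
\newblock {\em Algebraic \& Geometric Topology}, 19(3), 2019. arXiv:1702.02529.

\bibitem[RNV20]{RNV20}
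D.~Robert-Nicoud and B.~Vallette.
\newblock Higher Lie theory.
\newblock 2020. arXiv:2010.10485.

\bibitem[\v{S}\v{S}15]{SS15}
P.~\v{S}evera and M.~\v{S}ira\v{n}.
\newblock Integration of differential graded manifolds.
\newblock 2015. arXiv:1506.04898.

\end{thebibliography}

\end{document}
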